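\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\makeatletter
\def\subsubsection{\@startsection{subsubsection}{3}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.} }

\begin{document}

\title{Orbifold Frobenius algebras by cutting along arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaufmann's classification of
$G_\chi$--orbifold theories by $G$--twisted Frobenius algebras, for every
finite group $G$ and every character $\chi$. Surfaces are cut along arcs
instead of circles, and one elementary surgery replaces the
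Hatcher--Thurston theorem and Cerf theory. For $\chi\neq1$ the original
definition of a theory needs a correction. We supply it, together with an
example showing that a correction is necessary.
\end{abstract}

\maketitle

\section*{Introduction}

A two--dimensional field theory with a finite gauge group $G$ assigns
vector spaces to $G$--bundles over circles and linear maps to $G$--bundles
over surfaces. The main theorem of Kaufmann's paper [K, 3.2.15] says that
such theories, twisted by a character $\chi$, are classified by
$G$--twisted Frobenius algebras. The case $\chi=1$ is due to Turaev [T2].

The difficulty is to build the theory from the algebra. One cuts a surface
into pieces and has to show that the result does not depend on the cuts.
In [K,T2] two decompositions are compared by the theorem of Hatcher and
Thurston [HT]. The shortest proof known to us is that of Moore and Segal
[MS], written out in [GS]. It compares two Morse functions by Cerf's
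description of generic paths of functions [C].

We need neither result. We cut along arcs that end on the incoming
boundary. Each cut is a product or a coproduct, and the proof has three
steps: disjoint cuts commute; a superfluous cut is cancelled by the counit;
and two systems of arcs can be made disjoint, one crossing at a time, by
adding and deleting superfluous arcs. The last step takes one paragraph
(Lemma \ref{surgery}) and is the only global argument. The topology we assume is
the classification of surfaces, general position, and elementary isotopies
of circles, discs and annuli.

For $\chi\ne1$ one point of the formulation has to be changed. In [K] the
value of a cobordism is required not to depend on the curves along which a
trivialization is transported. Read literally, this makes the theorem false
(\S\ref{curves}). We let a change of curves act by $\chi$ of its holonomy,
using a vector field to keep count. The algebras, the values of the
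standard cobordisms and the wording of the theorem remain those of [K].
Whenever an algebra permits independence of the curves, our theory has it.
For $\chi=1$ nothing is changed, and every mention of a vector field can be
skipped.

Several ingredients are borrowed. The surgery is Hatcher's [H]. The
comparison of two saddles through the holonomies of four edges comes from
[MS,GS]; we shorten it and include the character. For the trivial group,
Dumitrescu and Mulase [DM] multiply and comultiply along the edges of a
ribbon graph and show by a closed formula that the graph does not matter,
and Juh\'asz [J] derives from Cerf theory a presentation of cobordisms by
commuting and cancelling surgeries. Our use of vector fields is modelled on
Turaev's Euler structures [T1]. The contribution of this paper is the proof
obtained by putting the surgery in place of Cerf theory, and the treatment
of the character.

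\section{Orbifold Frobenius algebras}

We fix a field $\kk$, a finite group $G$ with unit $e$, and a character
$\chi:G\to\kk^*$, written $g\mapsto\chi_g$.

\subsection{$G$--Frobenius algebras}

\subsubsection{Definition} [K, 2.1.1]
A {\em $G$--twisted Frobenius algebra} with character $\chi$ is a
finite--dimensional associative unital graded algebra
$A=\bigoplus_{g\in G}A_g$ with two further structures. The first is a
non--degenerate bilinear form $\eta$ with $\eta(ab,c)=\eta(a,bc)$ and
$\eta(A_g,A_h)=0$ for $gh\ne e$. The second is an action $\varphi$ of $G$
by algebra automorphisms with $\varphi_kA_g=A_{kgk^{-1}}$. For $a\in A_g$,
$b\in A$ and $c\in A_{ghg^{-1}h^{-1}}$ one requires
\begin{gather*}
\varphi_g(a)=\chi_g^{-1}a,\qquad
\varphi_k^*\eta=\chi_k^{-2}\eta,\qquad
ab=\varphi_g(b)a,\\
\chi_h\Tr(l_c\varphi_h|_{A_g})=\chi_g^{-1}\Tr(\varphi_g^{-1}l_c|_{A_h}),
\end{gather*}
where $l_c$ is left multiplication by $c$.

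\subsubsection{The Ramond action}
Put $\eps(a)=\eta(a,1)$ and $\psi_k=\chi_k\varphi_k$; this action is called
$\bar\varphi$ in [K]. By substitution, the conditions on $\varphi$ are
equivalent to
\begin{itemize}
\item[(R1)] $\psi_g|_{A_g}=\id$;
\item[(R2)] $\psi_k1=\chi_k1$, \ $\psi_k(a)\psi_k(b)=\chi_k\psi_k(ab)$, \
$\eps\psi_k=\chi_k^{-1}\eps$;
\item[(R3)] $ab=\psi_g(ba)$ for $a\in A_g$;
\item[(R4)] $\Tr(l_c\psi_h|_{A_g})=\Tr(\psi_g^{-1}l_c|_{A_h})$ for
$c\in A_{ghg^{-1}h^{-1}}$.
\end{itemize}
By (R2) the form $\eta$ is $\psi$--invariant, and
\begin{equation}\label{mixed}
\psi_k(ab)=\varphi_k(a)\psi_k(b)=\psi_k(a)\varphi_k(b).
\end{equation}

\subsection{The coproduct}
Choose bases $(u_i)$ of $A_g$ and $(u^i)$ of $A_{g^{-1}}$ with
$\eps(u^iu_j)=\delta_{ij}$. We abbreviate $\sum_iu_i\otimes u^i$ to
$\xi_g\otimes\xi^g$. Let $\mu$ be the product, and let $\Delta$ have the
components
\begin{equation}\label{delta}
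\Delta_{g,h}:A_{gh}\to A_g\otimes A_h,\qquad
a\mapsto\xi_g\otimes\xi^ga=a\xi_{h^{-1}}\otimes\xi^{h^{-1}}.
\end{equation}
The two expressions agree, since for $b\in A_{g^{-1}}$ both become $ba$
under $\eta(b,\cdot)\otimes\id$. As in any Frobenius algebra, they show
that $\Delta$ is coassociative, has counit $\eps$, and satisfies the
Frobenius relations
$\Delta(ab)=(a\otimes1)\Delta(b)=\Delta(a)(1\otimes b)$.

\subsubsection{Lemma}\label{algebra}
{\em Assume {\rm(R1)--(R3)}. Then
\begin{itemize}
\item[a)] $\psi_k\xi_g\otimes\psi_k\xi^g=\xi_{kgk^{-1}}\otimes\xi^{kgk^{-1}}$
and $\Delta\psi_k=\chi_k(\psi_k\otimes\psi_k)\Delta$;
\item[b)] $\Delta_{g,h}(\psi_ga)$ is the flip of $\Delta_{h,g}(a)$ for
$a\in A_{hg}$;
\item[c)] {\rm(R4)} is equivalent to
$\varphi_h(\xi_g)\xi^g=\xi_h\varphi_g(\xi^h)$ for all $g,h$.
\end{itemize}}

\pf Part a) follows from the invariance of $\eta$ and (R2).
By (R2) and (R3) we have $\eps(ba)=\chi_g\eps(ab)$ for $a\in A_g$. Hence
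$$
\xi_{g^{-1}}\otimes\xi^{g^{-1}}=\chi_g\,\xi^g\otimes\xi_g,\qquad
\Tr(f|_{A_g})=\chi_g\,\eps(f(\xi_g)\xi^g).
$$
The first formula gives $\Delta_{h,g}(a)=\chi_g\,a\xi^g\otimes\xi_g$, and
twisted commutativity gives $\xi^g\psi_g(a)=\chi_g\,a\xi^g$. This proves
b). By the second formula and the invariance of $\eta$, the two sides of
(R4) are $\chi_g\chi_h\,\eps(c\,\varphi_h(\xi_g)\xi^g)$ and
$\chi_g\chi_h\,\eps(c\,\xi_h\varphi_g(\xi^h))$. As $\eta$ is
non--degenerate, c) follows. \qed

\section{Bundle cobordisms and orbifold theories}

Manifolds are compact, oriented and smooth; in dimensions at most two,
topological manifolds give the same theory. A bundle is a principal
$G$--bundle $P$ with $G$ acting on the left. Given a path and points
$p,q\in P$ over its ends, its {\em holonomy} is the $g\in G$ such that $p$
is transported to $gq$. Holonomies multiply in the order in which paths are
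traversed.

\subsection{Rigidified bundle cobordisms}

\subsubsection{Definition}
The objects of $\mathcal{GBCOB}$ are bundles over closed one--manifolds.
Its morphisms are bundles over cobordisms $\Sigma$, up to isomorphism
relative to the boundary. Gluing and disjoint union make it a symmetric
monoidal category. The circles of the source and target are the
{\em inputs} and {\em outputs}. A {\em cap} is a disc bounded by an input,
and a {\em cylinder} is an annulus with one input and one output.

\subsubsection{Definition}
A {\em rigidification} $r$ of a bundle cobordism is a vector field on
$\Sigma$ together with a lift to $P$ of each of its zeros. The zeros are
non--degenerate, and the field points inward at the inputs and outward at
the outputs.

Join the fields of $r$ and $r'$ by a generic homotopy with the same
boundary behavior. Its zeros form a compact one--manifold in
$\Sigma\times[0,1]$, which we orient so that zeros of index $+1$ move
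forward in time. Let
$$d(r,r')\in G/[G,G]$$
be the product of the holonomies of its components, taken with the given
lifts at the endpoints. The homotopy does not matter. Indeed, the fields
with our boundary behavior form a convex set, so two such one--manifolds
are cobordant relative to their ends, and the boundary of an oriented
surface has trivial holonomy in $G/[G,G]$.

Thus $d(r,r')d(r',r'')=d(r,r'')$, and $d$ is multiplicative under gluing
and disjoint union. If $r'$ arises from $r$ by replacing the lift $p$ of a
zero of index $i$ by $kp$, then
\begin{equation}\label{gauge}
d(r,r')=k^{-i}.
\end{equation}

We identify $r$ and $r'$ when $d(r,r')=e$. Rigidified cobordisms then form
a symmetric monoidal category $\mathcal{RGBCOB}$; to glue, one straightens
the fields near the seam. Unless otherwise stated, a cylinder carries a
product field. This is unambiguous, since the product structures of an
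annulus are isotopic when the boundary is allowed to move.

\subsection{Orbifold theories}

\subsubsection{Definition}\label{theory}
A {\em $G_\chi$--orbifold theory} is a symmetric monoidal functor $Z$ from
$\mathcal{RGBCOB}$ to finite--dimensional $\kk$--vector spaces such that
\begin{equation}\label{cov}
Z(\Sigma,r')=\chi(d(r,r'))\,Z(\Sigma,r).
\end{equation}

\subsubsection{Remark}
We compare this with conditions i)--viii) of [K, 3.2.7]. There each circle
carries a marked point of $P$ and a trivialization, and ``morphisms of type
II'' change the latter. Conditions i), ii), iv) and vii) prescribe that the
space does not depend on the trivialization, that $G$ and these morphisms
act by the scalar $\chi$, and that a reversed circle receives the dual
space. They add no data, so we have omitted the markings. Conditions vi)
and viii) are contained in functoriality.

Conditions iii) and v) govern the dependence on trivializations, which in
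[K] are spread from a base point along connecting curves. These two are
replaced by (\ref{cov}). For $\chi=1$ both versions say that there is no
dependence. In general, (\ref{gauge}) shows that translating all lifts by
$k^{-1}$ multiplies $Z(\Sigma)$ by $\chi_k^{\,n}$, where $n$ is the Euler
characteristic of $\Sigma$. This is v) for the discs, annuli and trinions
to which [K] applies it. Condition iii), independence of the curves, is the
subject of \S\ref{curves}.

\section{Cutting along arcs}

In this section we prove the one topological and the one algebraic lemma on
which the classification rests.

\subsection{Cut systems}

\subsubsection{Definition}
An {\em arc} in a cobordism is a properly embedded interval with both ends
on inputs. After cutting along arcs, we regard the modified boundary
circles as inputs. A finite set of disjoint arcs {\em fills} if it cuts the
surface into caps and cylinders.

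If every component has an input, a filling set exists by the classification
of surfaces: join the inputs, cut each handle twice, and encircle each
output. An arc in a cap or a cylinder cuts off a cap and leaves a piece of
the original type. So a filling set still fills when a disjoint arc is
added.

\subsubsection{Lemma}\label{surgery}
{\em Any two filling sets are connected through filling sets by adding and
deleting single arcs.}

\pf If the sets $\cA$ and $\cB$ are disjoint, pass through their union. In
particular we may replace $\cA$ by a parallel copy, and so assume that the
sets are transverse and have distinct endpoints. We induct on the number of
crossings.

Follow an arc of $\cB$ that meets $\cA$ from one end to its first crossing
$z$, which lies on some $\alpha\in\cA$. Call this segment $\delta$. Each
half of $\alpha$, continued from $z$ along $\delta$, can be pushed off
$\alpha\cup\delta$. We obtain two disjoint arcs $\alpha',\alpha''$ missing
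$\cA$, and we add them to $\cA$. One of the resulting pieces is a thin disc
containing $\delta$, bounded by $\alpha'$, $\alpha''$, one side of $\alpha$,
and three segments of the inputs. Deleting $\alpha$ glues this disc to a
different piece along an interval, so the set still fills. Together
$\alpha'$ and $\alpha''$ cross $\cB$ once for each crossing on $\alpha$
other than $z$. The number of crossings has therefore dropped by one. \qed

\subsubsection{Definition}\label{handles}
A {\em cut system} $\cC$ on an arbitrary bundle cobordism consists of
finitely many disjoint interior discs, called {\em holes}, whose boundaries
become new inputs; a filling set of arcs in their complement; and a section
of $P$ over each hole, each arc and each resulting cap.

This is a handle decomposition. The holes, arcs and caps are the $0$--,
$1$-- and $2$--handles, and the cylinders form a collar of the outputs. Its
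usual gradient--like field has a source in each hole, a saddle on each arc
and a sink in each cap. The sections lift these zeros and give a
rigidification $r(\cC)$. Two such fields are joined by a homotopy whose
zeros stay in their handles. Hence $r(\cC)$ is well defined, and it is the
composite of the rigidifications of the single handles for any order of the
arcs. Creating a cancelling pair of handles with a common section does not
change $r(\cC)$, because the field changes only in a disc over which that
section is defined.

\subsection{The cutting maps}
In this subsection $A$ satisfies all the axioms except possibly (R4).

\subsubsection{States}
A {\em state} of a bundle $P$ over a circle is a locally constant function
$a:P\to A$ such that $a(kp)=\psi_ka(p)$ and $a(p)\in A_g$, where $g$ is the
monodromy at $p$. By (R1), evaluation at any $p$ identifies the space of
states with $A_g$. For several circles we take the tensor product. A state
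on one end of a cylinder extends uniquely to a locally constant function
over the cylinder, and this identifies the states of the two ends.

\subsubsection{Construction}\label{maps}
To a hole with section $p$ we assign the state with $a(p)=1$. To a cap with
section $p$ we assign the linear form $a\mapsto\eps(a(p))$.

Now let $\alpha$ be an arc with a section, and contract it to a vertex. The
inputs meeting $\alpha$ become a figure eight. Its two directed loops have
holonomies $g,h$ with respect to the section. We name edges by their
holonomies and write circles as words in the edges. A state is recorded by
its value at the section over the start of the word. Thus
\begin{equation}\label{rotate}
\text{value on }(gw)=\psi_g\bigl(\text{value on }(wg)\bigr).
\end{equation}
The figure eight can be traversed as two circles $(g)(h)$ or as one circle
$(gh)$, and cutting along $\alpha$ exchanges the two possibilities. We
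define the {\em cutting map} $s_\alpha$ accordingly as
$$
\mu:A_g\otimes A_h\to A_{gh}\qquad\text{or}\qquad
\Delta_{g,h}:A_{gh}\to A_g\otimes A_h,
$$
tensored with the identity on the other circles. By (\ref{rotate}), (R3)
and Lemma \ref{algebra} b), it does not matter which loop is named first.

Replacing a section $p$ by $kp$ multiplies the map of a hole or a cap by
$\chi_k^{-1}$ and $s_\alpha$ by $\chi_k$, by (R2) and Lemma
\ref{algebra} a). In each case the factor is $\chi$ of (\ref{gauge}).

\subsubsection{Lemma}\label{commute}
{\em The cutting maps of disjoint arcs always commute if and only if
{\rm(R4)} holds.}

\pf Contract both arcs $\alpha,\beta$. The inputs meeting them become a
directed graph with two vertices, each with two incoming and two outgoing
ends. If the graph is disconnected, the maps act on different factors.
Otherwise there are either one or two edges in each direction between the
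vertices. Changing a section scales both composites equally, so we may
assume that an edge $v$ from $\beta$ to $\alpha$ has holonomy $e$. Moving
$v$ from one end of a word to the other then changes no value.

\smallskip
{\em Case 1: one edge in each direction.} Let $h$ be the edge from $\alpha$
to $\beta$, and let $g,k$ be the loops at $\alpha,\beta$. The four ways to
traverse the graph are
$$(g)(hv)(k),\qquad(ghv)(k),\qquad(g)(hkv),\qquad(ghkv),$$
and each cut is $\mu$ or $\Delta$ on adjacent factors. According to the
starting point, commutation is associativity, one of the two Frobenius
relations, or coassociativity.

\smallskip
In the remaining cases there are edges $x,y$ from $\alpha$ to $\beta$ and
$u,v$ from $\beta$ to $\alpha$. After exchanging $x$ and $y$ if necessary,
we start from $(xu)(yv)$ or from $(xuyv)$. Below, arrows are cuts, and
equalities of words are applications of (\ref{rotate}). Products are
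simplified by (\ref{mixed}).

\smallskip
{\em Case 2: the value $a\otimes b$ on $(xu)(yv)$.} The two routes are
\begin{gather*}
(xu)(yv)\to(xuyv)=(vxuy)\to(vx)(uy),\\
(xu)(yv)=(ux)(vy)\to(uxvy)=(xvyu)\to(xv)(yu)=(vx)(uy).
\end{gather*}
The first gives $\xi_x\otimes\xi^xab$. The second gives
$\psi_u^{-1}(\psi_u(a)b)=a\varphi_u^{-1}(b)$ on $(xvyu)$ and ends with
$\xi_x\otimes\psi_u(\xi^xa)b$. These agree by (R1), since $\xi^xa\in A_u$.

\smallskip
{\em Case 3: the value $a$ on $(xuyv)$.} The two routes are
\begin{gather*}
(xuyv)\to(xu)(yv)=(ux)(vy)\to(uxvy),\\
(xuyv)=(vxuy)\to(vx)(uy)=(xv)(yu)\to(xvyu)=(uxvy).
\end{gather*}
By Lemma \ref{algebra} a) and by (R1), respectively, they give
\begin{align*}
\psi_x^{-1}(\xi_{xu})\,\xi^{xu}a&=\chi_x\,\xi_{ux}\,\varphi_x(\xi^{ux})\,a,\\
\psi_u\bigl(\xi_x\,\psi_u^{-1}(\xi^xa)\bigr)=\varphi_u(\xi_x)\,\xi^xa
&=\chi_x\,\varphi_{ux}(\xi_x)\,\xi^x\,a.
\end{align*}
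If (R4) holds, these agree by Lemma \ref{algebra} c) with $(g,h)=(x,ux)$.
Conversely, all triples $x,u,y$ occur for two linked arcs on one input.
Taking $y=(xu)^{-1}$ and $a=1$ we recover (R4). \qed

\section{The classification}

\subsection{From theories to algebras}

\subsubsection{Proposition and Definition}\label{associated}
{\em A $G_\chi$--orbifold theory $Z$ determines a $G$--twisted Frobenius
algebra, its associated algebra, in terms of which $Z$ is given on circles,
cylinders and single handles by the formulas of {\rm\S3.2}.}

\pf Let $A_g$ be the value of $Z$ on a fixed pointed bundle over $S^1$ with
monodromy $g$. Any pointed bundle $(P,p)$ over a circle with monodromy $g$
is isomorphic to this one, uniquely up to isotopy. The mapping cylinder
gives an isomorphism $Z(P)\to A_g$, $a\mapsto a(p)$, which is locally
constant in $p$. The rule $a(kp)=\psi_ka(p)$ defines an action of $G$ on
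$A=\bigoplus A_g$. It satisfies (R1), because $p$ and $gp$ are joined by a
path in $P$. So $Z(P)$ is the space of states, and cylinders act as stated.

A handle with a section is determined up to isomorphism by its type and,
for an arc, by the holonomies $g,h$. We can therefore read \ref{maps} as the
definition of $1$, $\eps$, $\mu$ and $\Delta$, extending $\eps$ by zero
outside $A_e$. Then (\ref{gauge}) and (\ref{cov}) give (R2). Naming the two
loops in the other order gives (R3).

By \ref{handles}, cancelling pairs of handles cancel and disjoint cuts
commute in $\mathcal{RGBCOB}$. The first fact gives the unit and counit
laws. The second, in Case 1 above, gives associativity and the Frobenius
relations. Hence $\Delta(a)=(a\otimes1)\Delta(1)=\Delta(1)(1\otimes a)$.
Applying the counit laws, we see that $\eta(a,b)=\eps(ab)$ is
non--degenerate with inverse $\Delta(1)$, so that $\Delta$ is given by
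(\ref{delta}). Now Lemma \ref{commute} gives (R4). \qed

\subsection{From algebras to theories}

\subsubsection{Proposition}\label{reconstruction}
(Reconstruction) {\em Every $G$--twisted Frobenius algebra $A$ with
character $\chi$ is associated to a $G_\chi$--orbifold theory $Z_A$.}

\pf To an object we assign its space of states. Given a cut system $\cC$ on
$\Sigma$, let $Z(\cC)$ be the following map: insert $1$ at the holes, apply
the cutting maps, apply $\eps$ at the caps, and pass through the cylinders.
By Lemma \ref{commute} the order of the cuts is immaterial. Put
\begin{equation}\label{formula}
Z_A(\Sigma,r)=\chi\bigl(d(r(\cC),r)\bigr)\,Z(\cC).
\end{equation}
We show that this does not depend on $\cC$.

{\em Sections.} By the last paragraph of \ref{maps}, a change of section
scales the two factors of (\ref{formula}) inversely.

{\em Arcs.} By Lemma \ref{surgery} it suffices to add one arc, which we cut
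last. It cuts a cap off one of the pieces. Give the arc and this cap a
common section. Then $Z(\cC)$ is unchanged, since
$(\eps\otimes\id)\Delta_{e,g}=\id$, and $r(\cC)$ is unchanged by
\ref{handles}.

{\em Holes.} Consider adding one hole. By the previous step we may take the
old arcs to miss it. Join it to an old input or hole by one more arc, give
the new hole and arc a common section, and cut this arc first. The cut
multiplies a state by $1$, so again $Z(\cC)$ and $r(\cC)$ are unchanged.
Shrinking a hole and prolonging its arcs changes nothing either. Given two
sets of holes, shrink them and compare each with a third set, disjoint from
both, by passing through the unions.

Thus $Z_A$ is well defined. It satisfies (\ref{cov}) and respects
isomorphisms, disjoint unions, identities and permutations by construction.

{\em Gluing.} Let $\cC_1,\cC_2$ be cut systems on composable cobordisms
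$\Sigma_1,\Sigma_2$. Prolong the arcs of $\cC_2$ disjointly through the
cylinders of $\cC_1$ until they reach the inputs or holes of $\Sigma_1$.
Together with $\cC_1$ this gives a cut system $\cC$ on
$\Sigma_2\circ\Sigma_1$, whose rigidification is glued from $r(\cC_1)$ and
$r(\cC_2)$. Cutting the arcs of $\cC_1$ first shows that
$Z(\cC)=Z(\cC_2)Z(\cC_1)$. As $d$ is multiplicative, $Z_A$ is a functor.
Its values on single handles show that its associated algebra is $A$. \qed

\subsubsection{Theorem}\label{main}
{\em As $\chi$ ranges over all characters of $G$, passing to the associated
algebra is a bijection from isomorphism classes of $G_\chi$--orbifold
theories to isomorphism classes of $G$--twisted Frobenius algebras.}

\pf Isomorphic theories have isomorphic algebras, and every algebra occurs
by Proposition \ref{reconstruction}. Let $Z$ have associated algebra $A$.
By Proposition \ref{associated} and functoriality,
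$Z(\Sigma,r(\cC))=Z(\cC)$ for every cut system. By (\ref{cov}), $Z$ is then
given by (\ref{formula}), so $Z\cong Z_A$. Finally, an isomorphism
$A\cong A'$ acts on states and commutes with the maps of \ref{maps}, so it
induces $Z_A\cong Z_{A'}$. \qed

\medskip
For $\chi=1$, condition (\ref{cov}) says that $Z$ ignores the
rigidification, and we obtain Turaev's theorem for finite groups.

\subsubsection{Corollary}
{\em Symmetric monoidal functors from $\mathcal{GBCOB}$ to
finite--dimensional vector spaces are classified by $G$--twisted Frobenius
algebras with trivial character.}

\section{Connecting curves and an explicit example}\label{curves}

This section is not used in the proof. It determines when independence of
the connecting curves, condition iii) of [K, 3.2.7], can hold literally.

\subsection{Proposition}
{\em Let $A$ be a $G$--twisted Frobenius algebra.
\begin{itemize}
\item[a)] If $A$ comes from a theory whose values do not depend on the
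connecting curves, then $A_g=0$ whenever $\chi_g\ne1$.
\item[b)] Suppose that $A_g=0$ whenever $\chi_g\ne1$. Let $\Sigma$ be
connected and $p\in P$. Then $Z_A(\Sigma,r)$ is the same for all $r$ whose
lifts are obtained from $p$ by transport along arbitrary curves.
\end{itemize}}

\pf a) Consider the standard trinion with input monodromies $g,g^{-1}$, and
the half twist exchanging its inputs. It carries the standard connecting
curves to the standard ones, except that one of them now passes around the
other input and acquires holonomy $g^{\pm1}$. A Dehn twist about its own
input removes this holonomy. So the trinions for $(g,g^{-1})$ and
$(g^{-1},g)$ differ only in the order of the inputs and the choice of
curves. Independence gives $ab=ba$ for $a\in A_g$ and $b\in A_{g^{-1}}$.
But $\eps(ba)=\chi_g\eps(ab)$, and $\eta$ is non--degenerate.

b) If $\chi$ is trivial on the holonomy of every loop, then
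$\chi(d(r,r'))=1$ for any two such rigidifications. Otherwise some simple
closed curve has monodromy $g$ with $\chi_g\neq1$, since such curves
generate $H_1(\Sigma)$. Then $\Sigma$ is obtained by gluing an annulus to
two outputs of another cobordism, with monodromies $g^{\pm1}$. As $A_g=0$,
the map $Z_A(\Sigma,r)$ vanishes for every $r$. \qed

\subsection{An algebra with $A_g\ne0$ and $\chi_g\neq1$}
This example is modelled on the singularity $x^3+y^3$. Let $\kk=\mathbf C$,
$G=\{e,g,g^2\}$, $\omega=\exp(2\pi i/3)$ and $\chi_g=\omega^{-1}$. Put
$$
A_e=\langle1,x,y,\rho\rangle,\qquad A_g=\langle s\rangle,\qquad
A_{g^2}=\langle t\rangle,
$$
with $xy=yx=ts=\rho$ and $st=\omega\rho$. All other products of basis
vectors different from $1$ vanish. Let $\eps$ be the coefficient of $\rho$.
Let $\psi_g$ fix $x,y,s,t$ and multiply $1$ by $\omega^{-1}$ and $\rho$ by
$\omega$.

Associativity, non--degeneracy and (R1)--(R3) are read off from these
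formulas. In (R4) both traces vanish for $c=x,y,\rho$ by nilpotence. For
$c=1$ the axiom holds because $\Tr(\psi_h|_{A_k})=1$ for all
$(h,k)\ne(e,e)$; on $A_e$ this is $\omega^{-1}+2+\omega=1$. So $A$ is a
$G$--twisted Frobenius algebra. By part a) it comes from no theory
satisfying iii) literally, while Theorem \ref{main} provides its theory in
the sense of Definition \ref{theory}.

\end{document}
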